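\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ctail}{\C_{\mathrm{tail}}}
\newcommand{\Chole}{\C_{\mathrm{hole}}}
\newcommand{\nxt}{\operatorname{next}}

\title{Optimal Times and Optimal Oracles\\ for Non-uniform Language Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{cp24} showed that every countable collection $L_1,L_2,\ldots$ of languages can be generated non-uniformly. Their algorithm is correct on $L_i$ after $\max(i,m_i+1)$ distinct examples, where $m_i$ measures the finite intersections of $L_i$ with earlier languages, and it uses an oracle that tests intersections for infiniteness. They later obtained almost Pareto-optimal times, and asked which collections admit exactly Pareto-optimal ones \citep{cp25}.

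We sharpen both time bounds, and obtain exact Pareto-optimality for every collection that avoids two explicit patterns. Avoiding them is necessary and sufficient for all restrictions of a collection to admit a Pareto-optimal generator. For a single collection we give an exact criterion, and prove that the property is complete analytic, even for collections of regular languages of closure dimension one. Hence no Borel dimension or family of forbidden patterns characterizes it, and no algorithm with the usual oracles attains Pareto-optimality whenever it is attainable.

We also determine the computational power that non-uniform generation requires. An oracle suffices for all collections with decidable membership if and only if its Turing degree is high. The lower bound already holds for the context-free languages, which therefore have no computable non-uniform generator.
\end{abstract}

\section{Introduction}

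An adversary picks a language from a known list $\C=(L_1,L_2,\ldots)$ and reveals its strings one at a time. How many must an algorithm see before it can reliably produce new strings of that language, and what must it be able to compute? \citet{km24} introduced this model, and proved that eventual success is always possible using only membership queries of the form ``$w\in L_i$?''. In their result, the moment of success depends on the order of the examples. \emph{Non-uniform} generation \citep{lrt24} asks for a number of distinct examples, the \emph{generation time}, that depends on the target language alone.

\citet{cp24}, and independently \citet{lrt24}, proved that every countable collection has a non-uniform generator. The former obtain the generation time
\begin{equation}\label{eq:cp}
\max(i,\;m_i+1)
\end{equation}
for $L_i$, where $m_i$ is the largest size of a finite intersection of $L_i$ with some of $L_1,\ldots,L_{i-1}$. Speeding up one language can slow down another, so the natural goal is \emph{Pareto-optimality}: no other generator should be faster on some language and slower on none. \citet{cp25} improved \eqref{eq:cp} to $\max(g(i),m_i^\star+1)$. Here no generator strictly improves on the sequence $m^\star+1$, and $g$ tends to infinity as slowly as desired. This gives a Pareto-optimal generator when $m_i^\star\to\infty$. They showed that some collections have no Pareto-optimal generator, and left open the characterization of those that do.

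There is a similar gap concerning computation. The algorithm behind \eqref{eq:cp} asks whether finitely many given languages have an infinite intersection. \citet{cp24} proved that no single algorithm handles all collections with membership queries alone. This does not say how much more is needed, or whether a given natural collection needs anything more.

\subsection{Overview of Results}

For a nonempty set $F$ of indices, write $L_F=\bigcap_{i\in F}L_i$. We call $F$ a \emph{conflict} if $L_F$ is finite and nonempty, and call $|L_F|$ its \emph{weight}. A sequence $s$ of positive integers \emph{resolves} $F$ if $s_i>|L_F|$ for some $i\in F$. A conflict is \emph{finite} if it has finitely many indices, and \emph{hidden} if it contains no finite conflict. Let $h_i\in\{0,1,\ldots,\infty\}$ be the supremum of the weights of the hidden conflicts containing $i$, with $\sup\emptyset=0$.

Our first result shows that hidden conflicts are the only reason for the terms $i$ and $g(i)$ above.

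\begin{theorem}[Generation Times]\label{thm:times}
Let $\C$ be any countable collection, let $s$ resolve all its finite conflicts, and let $g:\N\to\N$ tend to infinity. There is a generator whose generation time on each $L_i$ is at most
\[
\max\bigl(s_i,\ \min(g(i),\,h_i+1)\bigr).
\]
If $\C$ has no hidden conflicts, then the times $m_i+1$ are achievable, and every non-uniform generator is dominated by a Pareto-optimal one.
\end{theorem}

Both $s=m+1$ and $s=m^\star+1$ are allowed, so this refines both earlier bounds. We next identify what can prevent Pareto-optimality. On the universe $\{0,1,2,\ldots\}$, define
\[
\Ctail=\bigl(\{0\}\cup\{i+1,i+2,\ldots\}\bigr)_{i\ge1},
\qquad
\Chole=\bigl(\{0,1,2,\ldots\}\setminus\{i\}\bigr)_{i\ge1}.
\]
A \emph{restriction} of $\C$ is obtained by keeping some of its languages and intersecting them with a smaller universe, in which they must remain infinite.

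\begin{theorem}[Two Obstructions]\label{thm:obstructions}
Every restriction of $\C$ admits a Pareto-optimal generator if and only if no restriction of $\C$ equals $\Ctail$ or $\Chole$, up to renaming strings.
\end{theorem}

A collection may contain these patterns and still admit a Pareto-optimal generator. One would like a finer list of patterns, or a dimension, that decides every case. Our main result on generation times gives an exact criterion and shows that such a list or dimension does not exist.

\begin{theorem}[Characterization of Pareto-optimality]\label{thm:characterization}
\leavevmode
\begin{enumerate}
\item[(a)] $\C$ admits a Pareto-optimal generator if and only if there are index sets $J_1\subseteq J_2\subseteq\cdots$ with union $\N$ such that each $J_n$ is maximal among the subsets of $J_{n+1}$ of closure dimension less than $n$.
\item[(b)] The set of collections that admit a Pareto-optimal generator is complete analytic. Hardness holds even for collections of regular languages with closure dimension $1$ and no finite conflicts.
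\end{enumerate}
\end{theorem}

Part (a) is elementary, and the work lies in part (b). It shows that the existential quantifier over infinite objects in (a) cannot be removed. Finite closure dimension, the existence of tell-tale sets, and $m_i^\star\to\infty$ are all Borel conditions. The absence of an infinite pattern, as in Theorem~\ref{thm:obstructions}, is a co-analytic condition. No condition of either kind answers the question of \citet{cp25}. Corollary~\ref{cor:no-algorithm} gives the algorithmic consequences.

Finally, we find the weakest oracles that permit non-uniform generation. A collection is \emph{decidable} if ``$w\in L_i$?'' is decidable given $w$ and $i$. A set $A\subseteq\N$ is \emph{high} if $\emptyset''\le_T A'$, where the prime denotes the Turing jump.

\begin{theorem}[Optimal Oracles]\label{thm:high}
For $A\subseteq\N$, the following are equivalent.
\begin{enumerate}
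\item[(1)] $A$ is high.
\item[(2)] Every decidable collection has an $A$-computable non-uniform generator.
\item[(3)] The collection of infinite context-free languages over $\{0,1\}$ has an $A$-computable non-uniform generator.
\end{enumerate}
\end{theorem}

For context-free languages, the infinite-intersection oracle has the degree of $\emptyset''$, whereas there are high sets strictly below the halting problem $\emptyset'$ \citep{soare}. So Theorem~\ref{thm:high} lowers the oracle in the upper bound of \citet{cp24} as far as possible. It also extends their impossibility result to algorithms designed for one fixed, natural collection. We derive it from an exact criterion, valid for every collection, for when membership queries suffice (Theorem~\ref{thm:horizon}).

\subsection{Related Work}

\paragraph{Generation times.}
The closest work is \citet{cp25}; \citet{lz26} repair a step in its analysis without changing the bound. That paper already gives two collections with no Pareto-optimal generator, one uniformly generatable and one not. We claim no novelty for $\Ctail$ and $\Chole$ as examples. What is new is that one of them occurs in every example. Lemma~\ref{lem:region} is the closure argument of \citet{km24} and \citet{lrt24}, with a separate deadline for each language. \citet{lhjg26} use a related condition to characterize generation in the limit, and prove barriers to dimension characterizations of that property; those barriers concern uncountable collections. \citet{kpr26} and \citet{lz26} study the tradeoff between generation time and the number of mistakes, which we do not consider.

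\paragraph{Minimal covers.}
\citet{bz18} characterize, by one forbidden pattern, the hypergraphs all of whose countable subhypergraphs have minimal covers. Theorem~\ref{thm:obstructions} is an analogue for generation.

\paragraph{Computability.}
\citet{abck25} encode machine computations as intersections of context-free languages to show that the generation time of a pair of grammars has no computable bound. \citet{bc26} extend this to other models. These results do not exclude a computable generator whose times are uncomputable. Theorem~\ref{thm:high} does, using the same classical encoding. Our use of high degrees follows a precedent in inductive inference, where they are the oracles that permit identification of all computable functions \citep{ab91}.

\section{Preliminaries}

Let $\N=\{1,2,\ldots\}$, and let $U$ be a countably infinite universe of strings. A language is an infinite subset of $U$. A collection is a list $\C=(L_i)_{i\in\N}$ of languages. Repetitions are allowed, so finite collections are included. A \emph{generator} is a function $G$ from nonempty finite sequences of strings to $U$. It is not assumed to be computable unless we say so.

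\subsection{Generation Times and Pareto-optimality}

\begin{definition}[Non-uniform generation; \citealp{lrt24}]
The \emph{generation time} $t_G(i)$ is the least $n\in\N$ with the following property: on every input sequence whose set $S$ of strings satisfies $S\subseteq L_i$ and $|S|\ge n$, the output of $G$ lies in $L_i\setminus S$. If there is no such $n$, then $t_G(i)=\infty$. The generator is \emph{non-uniform} if all its times are finite.
\end{definition}

This agrees with the usual definition in terms of enumerations, since every finite sequence from $L_i$ extends to an enumeration of $L_i$. A \emph{profile} is a sequence $p\in\N^\N$, and we compare profiles coordinatewise. A profile $p$ is \emph{achievable} if $t_G\le p$ for some $G$. We say that $G$ \emph{dominates} $G'$ if $t_G\le t_{G'}$.

\begin{definition}[Pareto-optimality; \citealp{cp25}]
A non-uniform generator $G$ is \emph{Pareto-optimal} if $t_G$ is a minimal achievable profile.
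\end{definition}

Every minimal achievable profile equals $t_G$ for some $G$. Since achievability is closed upwards, an achievable profile is minimal exactly when no single coordinate can be lowered by one while keeping it achievable.

The \emph{closure dimension} of $J\subseteq\N$ is the supremum of the weights of the conflicts contained in $J$. That of $\C$ is the case $J=\N$. In this terminology, $m_i$ is the largest weight of a conflict with largest index $i$, or $0$ if there is none.

\subsection{Tools from Logic and Formal Languages}

We regard collections as points of $\{0,1\}^{\N\times U}$ with the product topology. They form a Polish space. A set is \emph{analytic} if it has the form $\{x:\exists y\in\N^\N\ (x,y)\in B\}$ with $B$ Borel, and \emph{co-analytic} if its complement is analytic. An analytic set is \emph{complete} if every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not co-analytic, and hence not Borel. A \emph{tree} is a subset of $\N^{<\omega}$, the set of finite sequences over $\N$, that is closed under prefixes. We use four classical facts.

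\begin{enumerate}
\item[(F1)] The set of trees with an infinite branch is complete analytic \citep[Section~27.A]{kechris}.
\item[(F2)] Some computable tree has an infinite branch but no hyperarithmetical one (Kleene; see \citealp[Chapter~16]{rogers}).
\item[(F3)] $A$ is high if and only if it computes a function $D$ such that, for every total computable $\varphi$, we have $D(n)\ge\varphi(n)$ for all large $n$ \citep{martin}.
\item[(F4)] The accepting computations of a one-tape Turing machine, written as lists of configurations with every second one reversed, form the intersection of two context-free languages (Hartmanis; see \citealp[Section~8.6]{hu}).
\end{enumerate}

\section{Improved Generation Times for a Countable Collection}

We first describe the achievable profiles. The following algorithm treats a profile $p$ as a list of deadlines.

\paragraph{Algorithm.}
Given the set $S$ of strings seen so far, let $F(S)=\{i: p_i\le|S|,\ S\subseteq L_i\}$. Output a string outside $S$ that lies in $L_i$ for all $i\in F(S)$. If there is none, output an arbitrary string.

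\begin{lemma}\label{lem:region}
For a profile $p$, the following are equivalent:
\begin{enumerate}
\item[(i)] $p$ is achievable;
\item[(ii)] $p$ resolves every conflict;
\item[(iii)] for every finite nonempty $S$, some $z\notin S$ lies in $L_i$ for all $i\in F(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t_G\le p$ and that $p$ does not resolve a conflict $F$. Give $G$ a listing of $L_F$. Every $i\in F$ has $t_G(i)\le|L_F|$, so the output lies in $L_i\setminus L_F$ for all $i\in F$. This is impossible, so (i) implies (ii).

Assume (ii), and fix $S$. If $F(S)$ is empty, any $z\notin S$ works. Otherwise $L_{F(S)}\supseteq S$, and equality would make $F(S)$ an unresolved conflict. This proves (iii). Finally, under (iii) the algorithm has generation times at most $p$.
\end{proof}

Call a profile \emph{finitely minimal} if it is minimal among the profiles that resolve all finite conflicts. By Lemma~\ref{lem:region}, a finitely minimal profile that is achievable is a minimal achievable profile.

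\begin{lemma}\label{lem:descent}
If $s$ resolves all finite conflicts, then some finitely minimal profile $s^*$ satisfies $s^*\le s$.
\end{lemma}

\begin{proof}
Set $s^0=s$. Obtain $s^k$ from $s^{k-1}$ by lowering coordinate $k$ to the least positive value for which all finite conflicts remain resolved. Let $s^*_k=s^k_k$. On a finite conflict $F$, the profile $s^*$ agrees with $s^{\max F}$, so it resolves $F$. If coordinate $k$ of $s^*$ could be lowered, then the same would hold for $s^k$, since $s^k\ge s^*$ and $s^k_k=s^*_k$. This contradicts the choice of $s^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
Let $p_i=\max(s_i,\min(g(i),h_i+1))$, and let $F$ be a conflict of weight $d$. If $F$ contains a finite conflict $F'$, then $|L_{F'}|\ge d$, so some $i\in F'$ has $p_i\ge s_i>d$. Otherwise $F$ is hidden, and in particular infinite. Choose $i\in F$ with $g(i)>d$. Since $h_i\ge d$, we again have $p_i>d$. By Lemma~\ref{lem:region}, $p$ is achievable.

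If there are no hidden conflicts, then $p=s$, so every profile that resolves the finite conflicts is achievable. The profile $m+1$ resolves each finite conflict $F$ at the index $\max F$. For a non-uniform generator $G$, apply Lemma~\ref{lem:descent} to $t_G$. The resulting profile $s^*\le t_G$ is finitely minimal and achievable, so it is the profile of a Pareto-optimal generator.
\end{proof}

\citet{cp25} show that $m^\star+1$ agrees with an achievable profile on any prescribed finite prefix. It therefore resolves all finite conflicts, and is an allowed choice of $s$. The next example shows that the hypothesis on $g$ cannot be weakened in general.

\begin{example}
Let $L_i=\{-i,\ldots,-1\}\cup\{i,i+1,\ldots\}$. The conflicts are the infinite sets $F$, and $F$ has weight $\min F$. By Theorem~\ref{thm:times} with $s\equiv1$, every profile tending to infinity is achievable. No other profile is: if $p_i\le n$ for infinitely many $i$, then $\{i\ge n:p_i\le n\}$ is an unresolved conflict.
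\end{example}

\section{Obstructions to Pareto-optimal Generation}

Formally, a restriction of $\C$ is a collection $(L_{j_k}\cap X)_{k\in\N}$ on a universe $X\subseteq U$, where $j_1,j_2,\ldots$ are indices with $L_{j_k}\cap X$ infinite. We prove Theorem~\ref{thm:obstructions} in a more detailed form.

\begin{theorem}\label{thm:hereditary}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every restriction of $\C$ admits a Pareto-optimal generator.
\item[(b)] No restriction of $\C$ equals $\Ctail$ or $\Chole$, up to renaming strings.
\item[(c)] Whenever $L_F\ne\emptyset$, some finite nonempty $F'\subseteq F$ has $L_{F'}=L_F$.
\item[(d)] In every restriction of $\C$, every non-uniform generator is dominated by a Pareto-optimal one.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). In $\Ctail$, the conflicts are the infinite index sets, and all have weight $1$. So $p$ is achievable exactly when only finitely many $p_i$ equal $1$. No such profile is minimal.

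In $\Chole$, the conflicts are the cofinite index sets. An unbounded profile resolves them all. A profile bounded by $n$ does not resolve $\{n,n+1,\ldots\}$, which has weight $n$. So the achievable profiles are the unbounded ones, and again none is minimal.

(b)$\Rightarrow$(c). Suppose that $F$ violates (c). Choose $x_0\in L_F$ and a language $K_0$ with index in $F$. For $n=1,2,\ldots$, choose
\[
x_n\in(K_0\cap\cdots\cap K_{n-1})\setminus L_F,
\]
and then a language $K_n$ with index in $F$ such that $x_n\notin K_n$. Thus $K_n$ contains $x_0$ and every $x_b$ with $b>n$, but not $x_n$. In particular, the strings $x_0,x_1,\ldots$ are distinct.

Color each pair $1\le a<b$ according to whether $x_a\in K_b$. By Ramsey's theorem, there is an infinite $H\subseteq\N$ on whose pairs the color is constant. Let $X=\{x_0\}\cup\{x_n:n\in H\}$. If $x_a\in K_b$ for all $a<b$ in $H$, then $K_b\cap X=X\setminus\{x_b\}$ for all $b\in H$, which gives $\Chole$. Otherwise $K_b\cap X=\{x_0\}\cup\{x_n:n\in H,\ n>b\}$ for all $b\in H$, which gives $\Ctail$.

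(c)$\Rightarrow$(d). Condition (c) passes to restrictions: if $L_F\cap X\ne\emptyset$, then $L_F\neq\emptyset$, and $L_{F'}=L_F$ implies $L_{F'}\cap X=L_F\cap X$. It also excludes hidden conflicts. So Theorem~\ref{thm:times} applies to every restriction.

(d)$\Rightarrow$(a). Every countable collection has a non-uniform generator, by Theorem~\ref{thm:times} with $s=m+1$.
\end{proof}

\begin{example}
Condition (c) holds if every string lies in only finitely many distinct languages. This covers the infinite non-erasing pattern languages, since a pattern is no longer than any string it produces. By Hilbert's basis theorem, (c) also holds for any collection of infinite solution sets of polynomial systems in $\mathbb{Q}^d$. All these collections admit Pareto-optimal generators. For the positive-dimensional affine subspaces of $\mathbb{Q}^d$, every finite intersection has at most one point, so the earlier sufficient condition $m_i^\star\to\infty$ fails.
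\end{example}

The classes of the Chomsky hierarchy behave differently.

\begin{proposition}
If $\C$ contains a language $L$ together with $L\setminus\{x\}$ for every $x\in L$, then $\C$ has no Pareto-optimal generator. This applies to the infinite regular languages and to the infinite context-free languages.
\end{proposition}

\begin{proof}
Suppose that $p$ is a minimal achievable profile. Write $L=L_k$ and $n=p_k$. We claim that $p_i\le n$ whenever $L_i=L\setminus\{x\}$. Otherwise, lowering $p_i$ by one leaves some conflict $F$ unresolved. Then $i\in F$, we have $|L_F|\ge p_i-1\ge n$, and $p_j\le|L_F|$ for all $j\in F\setminus\{i\}$. The set $F'=(F\setminus\{i\})\cup\{k\}$ satisfies $L_F\subseteq L_{F'}\subseteq L_F\cup\{x\}$. So $F'$ is a conflict that $p$ does not resolve, and the claim follows.

Now fix $S\subseteq L$ with $|S|=n$. The indices of the languages $L\setminus\{x\}$ with $x\in L\setminus S$ form a conflict of weight $n$. By the claim, $p$ does not resolve it.
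\end{proof}

\section{Characterization of Pareto-optimal Generation}

This section proves Theorem~\ref{thm:characterization}. We first establish the criterion. We then encode infinite branches of trees as minimal transversals of hypergraphs, and minimal transversals as Pareto-optimal profiles.

\subsection{An Exact Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}(a)]
Profiles correspond to increasing chains with union $\N$ through $J_n=\{i:p_i\le n\}$. A conflict of weight $d$ is unresolved exactly when it is contained in $J_d$, or equivalently in some $J_n$ with $n\le d$. By Lemma~\ref{lem:region}, $p$ is achievable exactly when each $J_n$ has closure dimension less than $n$. Lowering $p_i$ from $n+1$ to $n$ adds the index $i\in J_{n+1}\setminus J_n$ to $J_n$ and changes no other set. Since closure dimension is monotone under inclusion, an achievable $p$ is minimal exactly when each $J_n$ is maximal as stated.
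\end{proof}

\subsection{From Trees to Minimal Transversals}

A \emph{transversal} of a hypergraph is a set of vertices that meets every edge. It is minimal under inclusion exactly when each of its vertices is its only vertex in some edge.

For $\sigma,\tau\in\N^{<\omega}$, write $\sigma\perp\tau$ if they are incomparable, meaning that neither is a prefix of the other. Let the set of \emph{labels} $\Lambda$ be the disjoint union of $\N$ and $\N^{<\omega}$. The vertex set is
\[
V=\N^{<\omega}\times(\Lambda\cup\{*\}).
\]
Each label defines an edge:
\begin{align*}
E_n&=\{(\sigma,a)\in V:\ |\sigma|\ge n\text{ and }a\ne n\} &&(n\in\N),\\
E_\tau&=\{(\sigma,a)\in V:\ (\sigma=\tau\text{ or }\sigma\perp\tau)\text{ and }a\ne\tau\} &&(\tau\in\N^{<\omega}).
\end{align*}
The edges $E_n$ force a transversal to use arbitrarily long sequences. The edges $E_\tau$ allow it to be minimal by following a branch. The second coordinate ensures that \emph{no edge contains another}: given labels $\lambda\ne\mu$, choose $\sigma$ with $(\sigma,*)\in E_\lambda$, and then $(\sigma,\mu)\in E_\lambda\setminus E_\mu$. Varying $\mu$ also shows that every edge is infinite.

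For a tree $T$, let $\Lambda_T=\N\cup T\subseteq\Lambda$. Let $\mathcal H_T$ be the hypergraph on $V$ with the edges $E_\lambda$, $\lambda\in\Lambda_T$.

\begin{lemma}\label{lem:tree}
$\mathcal H_T$ has a minimal transversal if and only if $T$ has an infinite branch. Moreover, for every minimal transversal $M$, some infinite branch is arithmetical in $M$ and $T$.
\end{lemma}

\begin{proof}
Let $b$ be an infinite branch, and let $M=\{(\sigma,*):\sigma\text{ is a prefix of }b\}$. This set meets every $E_n$. It meets every $E_\tau$, because the prefix of $b$ of length $|\tau|$ either equals $\tau$ or is incomparable with it. Each prefix $\sigma$ of $b$ lies in $T$ and satisfies $M\cap E_\sigma=\{(\sigma,*)\}$. So $M$ is a minimal transversal.

Conversely, let $M$ be a minimal transversal. Since it meets every $E_n$, it contains vertices $(\sigma,a)$ with $|\sigma|$ arbitrarily large. Call $\lambda\in\Lambda_T$ \emph{tight} if $|M\cap E_\lambda|=1$. As $M$ is infinite and minimal, infinitely many labels are tight. The edges of finitely many tight labels contain only finitely many vertices of $M$. Hence:
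\begin{quote}
$(\dagger)$ Given finitely many tight labels, there are vertices $(\sigma,a)\in M$ outside all their edges with $|\sigma|$ arbitrarily large.
\end{quote}

At most one number is tight. Indeed, if $n$ and $n'$ are tight, then $(\dagger)$ gives $(\sigma,a)\notin E_n\cup E_{n'}$ with $|\sigma|\ge\max(n,n')$, which forces $n=a=n'$. Therefore the set $P\subseteq T$ of tight sequences is infinite.

Among any three distinct $\tau_1,\tau_2,\tau_3\in P$, two are comparable. To see this, use $(\dagger)$ to choose $(\sigma,a)$ outside their edges, with $\sigma$ longer than all three. At least two of the $\tau_k$ differ from $a$. For each of these, $(\sigma,a)\notin E_{\tau_k}$ forces $\tau_k$ to be a prefix of $\sigma$. So these two are comparable.

If $P$ is a chain, it determines an infinite branch of $T$. Otherwise, choose $\tau\perp\tau'$ in $P$. Every member of $P$ is comparable with one of them, and they have only finitely many prefixes. So infinitely many members of $P$ extend one of them, say $\tau$. These members are all incomparable with $\tau'$, so any two of them are comparable. They determine an infinite branch. In both cases the branch is computable from $P$, which is arithmetical in $M$ and $T$.
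\end{proof}

\subsection{From Minimal Transversals to Regular Languages}

\begin{lemma}\label{lem:encode}
For each tree $T$ there is a collection $\C_T$ of regular languages over $\{0,1\}$, indexed by $V$, whose conflicts are exactly the edges of $\mathcal H_T$, each with weight $1$. One algorithm, given $v\in V$ and oracle access to $T$, outputs a finite automaton for the language with index $v$.
\end{lemma}

\begin{proof}
We first work in an abstract universe $U_0$, which has three kinds of elements:
\begin{itemize}
\item $x_\lambda$ for $\lambda\in\Lambda$. It lies in $L_v$ exactly when $\lambda\in\Lambda_T$ and $v\in E_\lambda$.
\item $y_{\lambda,u,k}$ for $\lambda\in\Lambda$, $u\in E_\lambda$ and $k\in\N$. It lies in $L_v$ exactly when $v\in E_\lambda\setminus\{u\}$.
\item $w_{Q,k}$ for finite $Q\subseteq V$ and $k\in\N$. It lies in $L_v$ exactly when $v\in Q$.
\end{itemize}
The third kind makes every $L_v$ infinite.

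Let $F$ be a conflict. If $L_F$ contained an element of the second or third kind, varying $k$ would make $L_F$ infinite. So $L_F$ contains some $x_\lambda$, which means that $\lambda\in\Lambda_T$ and $F\subseteq E_\lambda$. Any $u\in E_\lambda\setminus F$ would put $y_{\lambda,u,1}$ in $L_F$. Hence $F=E_\lambda$.

Conversely, let $F=E_\lambda$ with $\lambda\in\Lambda_T$. As $F$ is infinite, $L_F$ has no element of the third kind. As no edge contains another, it has no element of the second kind and no $x_\mu$ with $\mu\ne\lambda$. Hence $L_F=\{x_\lambda\}$.

It remains to rename the elements so that the languages become regular. Fix computable listings of $U_0$, of $\{0,1\}^*$, and of $V=\{v_1,v_2,\ldots\}$. Let $B_i$ be the regular language of strings whose $i$th letter exists and equals $1$. The \emph{$k$-type} of $x\in U_0$ is $\{i\le k:x\in L_{v_i}\}$, and the $k$-type of a string $z$ is $\{i\le k:z\in B_i\}$. Every subset of $\{1,\ldots,k\}$ is the $k$-type of infinitely many strings, and of infinitely many elements of the third kind.

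We build a bijection $\pi:U_0\to\{0,1\}^*$ by a back-and-forth construction. At stage $k$, match the first unmatched element with the first unmatched string of the same $k$-type. Then match the first unmatched string with the first unmatched element of the same $k$-type. Everything is eventually matched. The language $\pi(L_{v_i})$ can differ from $B_i$ only on the $2(i-1)$ strings matched before stage $i$. It is therefore regular, and we obtain an automaton for it by running $i-1$ stages and checking these strings. Take $\C_T=(\pi(L_{v_i}))_{i\in\N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}(b)]
The relation ``$t_G(i)\le n$'' is arithmetical in $\C$ and $G$. By Lemma~\ref{lem:region}(iii), achievability of $p$ is arithmetical in $\C$ and $p$. Minimality can be tested one coordinate at a time. So the relation ``$G$ is Pareto-optimal for $\C$'' is arithmetical, and hence Borel. Its projection, the set of collections that admit such a $G$, is analytic.

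By Lemmas~\ref{lem:region} and~\ref{lem:encode}, a profile $p$ is achievable for $\C_T$ exactly when $\{v:p_v\ge2\}$ is a transversal of $\mathcal H_T$. The minimal achievable profiles are thus those equal to $2$ on a minimal transversal and to $1$ elsewhere. Lemma~\ref{lem:tree} now gives
\begin{equation}\label{eq:reduction}
\C_T\text{ admits a Pareto-optimal generator}\iff T\text{ has an infinite branch}.
\end{equation}
The map $T\mapsto\C_T$ is continuous, since each language depends on finitely many queries to $T$. Completeness follows from (F1). All conflicts of $\C_T$ are infinite and have weight $1$, as required.
\end{proof}

A \emph{Borel oracle} answers countably many possible queries, and its answer to each is an integer that is a Borel function of $\C$. The membership, subset, infinite-intersection and closure oracles are all Borel, as is their combination.

\begin{corollary}\label{cor:no-algorithm}
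\leavevmode
\begin{enumerate}
\item[(a)] No deterministic algorithm with a Borel oracle is Pareto-optimal on every collection that admits a Pareto-optimal generator.
\item[(b)] Some computable list of finite automata admits a Pareto-optimal generator, but no hyperarithmetical one. In particular, no finite iterate of the halting problem computes one.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $G_\C$ be the generator that the algorithm computes on $\C$, with a fixed default output wherever it does not halt. A halting run depends on finitely many oracle answers, so $\C\mapsto G_\C$ is Borel. The trees $T$ for which $G_{\C_T}$ is Pareto-optimal for $\C_T$ therefore form a Borel set. If the algorithm were as described, then by \eqref{eq:reduction} this would be the set of trees with an infinite branch, contradicting (F1).

(b) Take $\C_T$ for a tree $T$ as in (F2). It admits a Pareto-optimal generator by \eqref{eq:reduction}. For any such generator $G$, the minimal transversal $\{v:t_G(v)=2\}$ is arithmetical in $G$. By Lemma~\ref{lem:tree}, so is an infinite branch of $T$. Hence $G$ is not hyperarithmetical.
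\end{proof}

\section{The Computational Power Needed for Non-uniform Generation}

We now ask only that the generation times be finite. Let $U=\Sigma^*$ for a finite nonempty alphabet $\Sigma$, and write $\Sigma^{\le n}$ for the strings of length at most $n$. An algorithm must halt on every input drawn from a language of the collection.

\subsection{When Membership Queries Suffice}

An algorithm that searches for a new string in an intersection has to decide when to give up. We show that this is the only difficulty, and that the decision may be wrong finitely often for each intersection. For $I\subseteq\Sigma^*$, let $\nxt_I(n)$ be the least length greater than $n$ of a string in $I$, if there is one.

\begin{definition}[Horizon]
A function $f$ on the nonnegative integers is a \emph{horizon} for $\C$ if, for every finite nonempty $F$ with $L_F$ infinite, we have $f(n)\ge\nxt_{L_F}(n)$ for all large $n$.
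\end{definition}

Replacing $f(n)$ by $\max(f(n),n+1)$, we may always assume that $f(n)>n$.

\paragraph{Algorithm.}
We run the greedy scan of \citet{cp24} inside a finite window. Given the set $S$ of strings seen so far, let $n$ be the largest length in $S$, and set $W=\{w:n<|w|\le f(n)\}$. For $j=1,\ldots,|S|$ in order, if $S\subseteq L_j$ and $W\cap L_j\ne\emptyset$, then \emph{accept} $j$ and replace $W$ by $W\cap L_j$. Output the first string of $W$. This takes one evaluation of $f$ and finitely many membership queries.

\begin{theorem}\label{thm:horizon}
Let $\C$ be any collection and let $A\subseteq\N$. A non-uniform generator for $\C$ can be computed from membership queries and $A$ if and only if a horizon for $\C$ can be computed from membership queries and $A$.
\end{theorem}

\begin{proof}
Run the algorithm with a horizon $f$, and let $L_i$ be the target. Choose $n_i$ such that $f(n)\ge\nxt_{L_F}(n)$ for all $n\ge n_i$ and all nonempty $F\subseteq\{1,\ldots,i\}$ with $L_F$ infinite. Suppose that $S\subseteq L_i$ and
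\begin{equation}\label{eq:horizon-time}
|S|\ge\max\bigl(i,\ m_i+1,\ |\Sigma^{\le n_i}|\bigr).
\end{equation}
Then the largest length $n$ in $S$ is at least $n_i$, and the scan reaches $i$. Let $F$ consist of $i$ and the indices accepted before it. Since $L_F\supseteq S$ and $|S|>m_i$, the set $L_F$ is infinite. It therefore contains a string with length in $(n,f(n)]$. This string lies in $W\cap L_i$ when the scan reaches $i$, so $i$ is accepted. The output lies in $L_i$ and is longer than every string of $S$. The right side of \eqref{eq:horizon-time} does not depend on $S$, so the generator is non-uniform.

Conversely, let $G$ be a non-uniform generator. Write $G(S)$ for its output on the length-lexicographic listing of $S$, and define
\[
f(n)=\max\bigl\{|G(S)|:\ i\le n,\ \emptyset\ne S\subseteq L_i\cap\Sigma^{\le n}\bigr\},
\]
with $\max\emptyset=0$. Computing $f(n)$ takes finitely many membership queries and finitely many calls to $G$, all on inputs where $G$ halts. Let $F$ be finite with $I=L_F$ infinite. For all large $n$, we have $n\ge\min F$, and the set $S=I\cap\Sigma^{\le n}$ has at least $\max_{i\in F}t_G(i)$ elements. Then $G(S)\in I\setminus S$, so $G(S)$ is longer than $n$. Hence $\nxt_I(n)\le|G(S)|\le f(n)$.
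\end{proof}

\subsection{High Oracles and Context-free Languages}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
(1)$\Rightarrow$(2). In a decidable collection, $\nxt_{L_F}$ is total and computable whenever $F$ is finite and $L_F$ is infinite. So the $A$-computable function given by (F3) is a horizon, and Theorem~\ref{thm:horizon} applies.

(2)$\Rightarrow$(3). Membership and infiniteness are decidable for context-free grammars. The infinite context-free languages can therefore be listed as a decidable collection.

(3)$\Rightarrow$(1). By Theorem~\ref{thm:horizon}, this collection has an $A$-computable horizon $f$ with $f(n)>n$. Let $f^{(j)}$ denote the $j$th iterate of $f$, and put $D(n)=f^{(n+1)}(n)$. We show that $D$ has the property in (F3).

Let $\varphi$ be total and computable. We may assume that it is nondecreasing. Take a deterministic one-tape machine that accepts exactly the inputs $1^k$, $k\ge0$, and runs for at least $\varphi(k)$ steps on $1^k$. Let $I$ be its set of accepting computations, with symbols written in a fixed-length binary code. Then $I$ has one string for each $k$, of length at least $\varphi(k)$. By (F4), $I=L\cap L'$ for context-free languages $L,L'$ over $\{0,1\}$. Both contain $I$, so both are infinite and belong to the collection. Thus $f(n)\ge\nxt_I(n)$ for all $n$ from some $n_0$ on.

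Fix $n\ge n_0$. For each $j=0,\ldots,n$, the set $I$ has a string with length in $(f^{(j)}(n),f^{(j+1)}(n)]$. These $n+1$ strings are distinct, so one of them is the computation on some $1^k$ with $k\ge n$. Its length is at most $D(n)$. Hence $D(n)\ge\varphi(k)\ge\varphi(n)$, and $A$ is high by (F3).
\end{proof}

Computable sets are not high. So the context-free languages have no computable non-uniform generator, although they can be computably generated in the limit \citep{km24}.

\begin{remark}[Randomization does not help]
Suppose that an algorithm with fair coins halts almost surely on every input, and that for each infinite context-free language $L$ it outputs a string of $L\setminus S$ with probability at least $2/3$ on every large enough $S\subseteq L$. By simulating coin sequences, we can compute a number $N(S)$ that bounds the output length with probability greater than $2/3$. For large $S\subseteq L\cap L'$, the output lies in $(L\cap L')\setminus S$ with probability at least $1/3$. So this set contains a string of length at most $N(S)$. The computable function $f(n)=\max\{N(S):\emptyset\ne S\subseteq\Sigma^{\le n}\}$ then eventually bounds $\nxt_{L\cap L'}$ whenever $L\cap L'$ is infinite. This is the only property of a horizon used in (3)$\Rightarrow$(1), so no such algorithm exists.
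\end{remark}

\begin{remark}[Explicit times from the halting problem]
The last term of \eqref{eq:horizon-time} depends on the oracle. For a decidable collection, the halting problem removes it. Let $f(n)$ be the maximum of $n+1$ and all values $\nxt_{L_F}(n)$ that exist, for nonempty $F\subseteq\{1,\ldots,|\Sigma^{\le n}|\}$. This function is computable from $\emptyset'$. The scan only uses indices up to $|S|\le|\Sigma^{\le n}|$, so the proof of Theorem~\ref{thm:horizon} gives the bound \eqref{eq:cp} with $\emptyset'$ in place of $\emptyset''$.
\end{remark}

\end{document}
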